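\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Ztwo}{\mathbb{Z}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\Cov}{\operatorname{Cov}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Decay of correlations under $\delta$-pinning]{A short proof of the
decay of correlations under $\delta$-pinning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Ioffe and Velenik that
$\delta$-pinning of any strength makes the covariances of a uniformly convex
$\nabla\phi$ model on $\Ztwo$ decay exponentially. The only outside inputs are
the FKG inequality and Pr\'ekopa's theorem.
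\end{abstract}
\maketitle

This note concerns random interfaces $\phi:\Ztwo\to\R$ with energy
\[
\cH(\phi)=\sum_{x\sim y}V(\phi_x-\phi_y),
\]
each nearest neighbour bond being counted once. The potential $V$ is even and
of class $C^2$, it is normalized by $V(0)=0$, and for some $c_V\geq1$
\begin{equation}\label{V}
1/c_V\leq V''(t)\leq c_V\qquad\text{for all }t\in\R .
\end{equation}
Constants may depend on $c_V$. We write $\|\cdot\|$ for the supremum norm and
$\dr(x,A)$ for the graph distance from a site $x$ to a set $A$.

If $A\subset\Ztwo$ has a finite complement, the interface tied to zero on $A$
has the law
\[
\P_A(\dr\phi)=\frac{1}{\mathbf Z(A)}\,\e^{-\cH(\phi)}
\prod_{x\notin A}\dr\phi_x\prod_{x\in A}\delta_0(\dr\phi_x),
\]
with expectation $\langle\cdot\rangle_A$. The interface in
$\Lambda_N=\{-N,\dots,N\}^2$ with $\delta$-pinning of strength $J\in\R$ has
the law
\[
\hat\P_N(\dr\phi)=\frac{1}{\hat{\mathbf Z}_N}\,\e^{-\cH(\phi)}
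\prod_{x\in\Lambda_N}\bigl(\dr\phi_x+\e^J\delta_0(\dr\phi_x)\bigr)
\prod_{x\notin\Lambda_N}\delta_0(\dr\phi_x).
\]
Without pinning, the variance of $\phi_0$ diverges with $N$. That a weak
attraction to zero keeps it bounded was shown in \cite{DMRR} for quadratic $V$
and in \cite{DV} for uniformly convex $V$. Exponential decay of covariances is
due to Bolthausen and Brydges \cite{BB} in the quadratic case, and to Ioffe
and Velenik \cite{IV} under \eqref{V}. We give a new proof of the latter
result.

\begin{thm}\label{Mass}
Let $J\in\R$. There are $m=m(J)>0$ and $c_1=c_1(J)<\infty$ such that, for all
$N$ and all $i,j\in\Ztwo$,
\[
0\leq\Cov_{\hat\P_N}(\phi_i;\phi_j)\leq c_1\e^{-m\|i-j\|}.
\]
\end{thm}

We quote two classical facts and prove everything else.
\begin{itemize}
\item \emph{The FKG inequality} \cite{FKG,Ps}. Let $\e^{-W}$ be a probability
density on $\R^n$ with $W\in C^2$ and $\partial_x\partial_yW\leq0$ for
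$x\neq y$. Then any two square integrable functions that are nondecreasing in
each coordinate have nonnegative covariance.
\item \emph{Pr\'ekopa's theorem} \cite{Pk}. If $f$ is log-concave on
$\R\times\R^n$, then $t\mapsto\int f(t,z)\,\dr z$ is log-concave.
\end{itemize}
The FKG inequality applies to every $\P_A$, because $V''\geq0$. As for
convexity, let $u:\Ztwo\to\R$ vanish on $A$, let $\partial_u$ be the
derivative in the direction $u$, and let $x\notin A$. The Cauchy--Schwarz
inequality along a shortest path from $x$ to $A$ gives
\begin{equation}\label{hess}
\partial_u^2\cH=\sum_{y\sim z}V''(\phi_y-\phi_z)(u_y-u_z)^2
\geq\frac{u_x^2}{c_V\,\dr(x,A)} .
\end{equation}
In particular $\cH$ is uniformly convex on $\R^{A^c}$, and the density of
$\P_A$ has Gaussian decay.

\medskip
We fix $N$, on which no constant will depend, and omit it from $\hat\P$ and
from the corresponding expectation $\hat\E$. As in \cite{BB,DV,IV}, we start
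by expanding the product over $\Lambda_N$:
\[
\hat\P=\sum_A\rho(A)\,\P_A,\qquad
\rho(A)=\e^{J|A\cap\Lambda_N|}\,\mathbf Z(A)/\hat{\mathbf Z}_N .
\]
Here and below $A$ ranges over the sets containing
$\Ztwo\setminus\Lambda_N$. The weights $\rho$ are the law of the dry set
$\cA=\{x:\phi_x=0\}$. Every $\P_A$ is invariant under $\phi\mapsto-\phi$, so
\begin{equation}\label{mixture}
\Cov_{\hat\P}(\phi_i;\phi_j)=\sum_A\rho(A)\,\langle\phi_i\phi_j\rangle_A .
\end{equation}
Each term is nonnegative by FKG. For the upper bound one has to show that dry
sites damp the correlations, and that there are many dry sites. This division
of the problem is that of \cite{IV}, and so is the counting of blocks that
joins the two parts. The parts themselves are treated differently.

For the first part, \cite{IV} use the Helffer--Sj\"ostrand representation
\cite{HS,DGI} by a random walk whose rates are driven by a diffusion. They
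follow the walk through a sequence of stopping times, and separately estimate
its local time at the target. We replace all of this by one integration by
parts along an explicit direction $h$, chosen so that $\partial_h\cH$ is an
increasing function of the field. Combining integration by parts with
correlation inequalities is an old device, see \cite{AS}. The function $h$ is
an exponential barrier multiplied by a weight of Agmon type \cite{Ag}. For
linear equations in random media, related weights have been used with $L^2$
estimates and percolation arguments in \cite{BCK,AP,DGM}.

The second part is the following bound.

\begin{thm}\label{Clean}
Let $J\in\R$, let $L>8\pi c_V\e^{-2J}$ be an integer, and put
$\nu=\log(1+1/L)$. Then, for every finite $B\subset\Ztwo$,
\[
q(B):=\sum_{A\cap B=\emptyset}\rho(A)\leq\e^{-\nu|B|}.
\]
\end{thm}

In \cite{IV} a bound of this form is obtained when all components of $B$ have
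large diameter. The proof imports from \cite{DV} a free energy estimate for
connected sets, decouples the components, and sums over their enlargements.
Bolthausen and Velenik \cite[Theorem~2.4]{BV} removed the restriction on $B$
by a two-scale coarse graining, which Schweiger \cite{S} streamlined and
adapted to the membrane model. Our proof uses no coarse graining and no free
energy estimate: we take the worst set $B$ and pin a single site, its
rightmost one. To our knowledge this argument and the proof of
Proposition~\ref{Barrier} are new. We first deduce Theorem~\ref{Mass}, and
prove Theorem~\ref{Clean} afterwards.

\bigskip
\noindent\textit{Proof of Theorem~\ref{Mass}.}
Fix $j$ and put $K=9c_V^2$. Given $A$, define for $x\in\Ztwo$
\[
w_x=K^{-\dr(x,A)},\qquad
g_x=\sup_{j=x_0\sim x_1\sim\dots\sim x_s=x}\ \prod_{k=0}^{s-1}(1-w_{x_k}).
\]
The supremum is over nearest neighbour paths of any length $s\geq0$, and the
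last site of the path is left out of the product. Thus $0\leq g\leq1$ and
$g_j=1$.

\begin{prop}\label{Barrier}
For every $A$ and every $i$,
\[
\langle\phi_i\phi_j\rangle_A\leq K^{\dr(j,A)}\,g_i .
\]
\end{prop}

\begin{proof}
We may assume $i,j\notin A$, since otherwise the left side is zero. Set
\[
h_x=(1-w_x)^2g_x,\qquad
F=\partial_h\cH=\sum_{x\sim y}V'(\phi_x-\phi_y)(h_x-h_y).
\]
Note that $h$ vanishes on $A$. Let $y\sim x$. Extending paths by the step from
$y$ to $x$ shows that $(1-w_y)g_y\leq g_x$, whence $h_y\leq(1-w_y)g_x$. Since
also $h_x\geq(1-2w_x)g_x$,
\[
h_x-h_y\geq(w_y-2w_x)\,g_x .
\]
If $x\notin A$, one of its four neighbours is closer to $A$, and this
neighbour has $w_y=Kw_x$. By \eqref{V}, therefore,
\[
\frac{\partial F}{\partial\phi_x}
=\sum_{y:\,y\sim x}V''(\phi_x-\phi_y)(h_x-h_y)
\geq\Bigl(\frac{K}{c_V}-8c_V\Bigr)w_xg_x\geq w_xg_x .
\]
As $g_j=1$, the function $F-w_j\phi_j$ is nondecreasing in every coordinate.
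FKG and $\langle\phi_i\rangle_A=0$ give the first step in
\[
w_j\langle\phi_i\phi_j\rangle_A\leq\langle\phi_iF\rangle_A
=\langle\partial_h\phi_i\rangle_A=h_i\leq g_i ,
\]
and the second step is integration by parts. Both are legitimate because $F$
is Lipschitz and the density of $\P_A$ has Gaussian decay.
\end{proof}

We now take $A=\cA$, so that $w$ and $g$ become random.

\begin{prop}\label{Blocks}
There are integers $l\geq1$ and $p\geq2$, depending only on $J$ and $c_V$,
such that for every $i$
\[
\hat\E\bigl[g_i^{\,p}\bigr]\leq2^{-n},\qquad n=\lfloor\|i-j\|/l\rfloor .
\]
\end{prop}

\begin{proof}
Choose $l$ with $\e^{-\nu l^2}\leq1/16$, and then $p\geq2$ with
$(1-K^{-2l})^p\leq1/16$. We may assume $n\geq1$. Tile $\Ztwo$ by $l\times l$
blocks. If a block $Q$ meets $\cA$, all its sites are within distance $2l$ of
$\cA$. Hence, for every block $Q$ and every $x\in Q$,
\[
(1-w_x)^p\leq\tfrac1{16}+\I_{\{Q\cap\cA=\emptyset\}} .
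\]
Call a sequence $Q_1,\dots,Q_n$ of distinct blocks a chain if $j\in Q_1$ and
consecutive blocks share a side. There are at most $4^n$ chains.

Given a path from $j$ to $i$, list the blocks it passes through and erase the
loops in this list. Since $\|i-j\|\geq nl$, at least $n+1$ blocks remain. The
first $n$ form a chain, and each of them contains a site of the path other
than $i$. Keeping one factor per block in the product defining $g_i$, we get
\[
g_i^{\,p}\leq\sum_{\text{chains}}\ \prod_{k=1}^n
\Bigl(\tfrac1{16}+\I_{\{Q_k\cap\cA=\emptyset\}}\Bigr).
\]
Expand each product into $2^n$ terms. By Theorem~\ref{Clean}, $r$ given
distinct blocks all miss $\cA$ with probability at most $16^{-r}$, so every
term has expectation at most $16^{-n}$. The total is at most
$4^n2^n16^{-n}=2^{-n}$.
\end{proof}

If $\dr(j,\cA)=k\geq1$, then $\cA$ misses the $k^2+(k-1)^2$ sites at distance
less than $k$ from $j$. So Theorem~\ref{Clean} gives
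$\hat\P(\dr(j,\cA)=k)\leq\e^{-\nu k^2}$ for all $k\geq0$. By \eqref{mixture},
the two propositions and H\"older's inequality (recall that $p\geq2$),
\[
\Cov_{\hat\P}(\phi_i;\phi_j)
\leq\hat\E\bigl[K^{2\dr(j,\cA)}\bigr]^{1/2}\,
\hat\E\bigl[g_i^{\,p}\bigr]^{1/p}
\leq\Bigl(\sum_{k\geq0}K^{2k}\e^{-\nu k^2}\Bigr)^{1/2}2^{-n/p}.
\]
The series converges and $n\geq\|i-j\|/l-1$. This proves Theorem~\ref{Mass}
with $m=(\log2)/(pl)$.
\qed

\bigskip
\noindent\textit{Proof of Theorem~\ref{Clean}.}
We need to know the cost of one additional dry site. The following estimate is
due, up to the constant, to Deuschel and Velenik \cite{DV}, and it is also
used in \cite{IV}. We include a proof.

\begin{prop}\label{OneSite}
For every $A$ and every $x\notin A$,
\[
\rho(A\cup\{x\})\geq\frac{\e^J}{\sqrt{2\pi c_V\,\dr(x,A)}}\,\rho(A).
\]
\end{prop}

\begin{proof}
Put $v=c_V\,\dr(x,A)$. Let $f(t)$ be the integral of $\e^{-\cH}$ over the
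heights outside $A\cup\{x\}$, with $\phi_x=t$ and $\phi=0$ on $A$. By
\eqref{hess}, the even function $\cH-\phi_x^2/(2v)$ is convex on $\R^{A^c}$.
By Pr\'ekopa's theorem, the even function $f(t)\e^{t^2/(2v)}$ is log-concave,
so it is largest at $t=0$. Consequently
\[
\mathbf Z(A)=\int f(t)\,\dr t\leq\sqrt{2\pi v}\,f(0)
=\sqrt{2\pi v}\;\mathbf Z(A\cup\{x\}).\qedhere
\]
\end{proof}

Choose a finite set $B\subset\Ztwo$ that maximizes $\e^{\nu|B|}q(B)$. Since
$q(\emptyset)=1$, and $q$ vanishes except on subsets of $\Lambda_N$, a
maximizer exists and has $q(B)>0$. It suffices to show that $B$ is empty.

Suppose it is not. Let $x$ be a site of $B$ with the largest first coordinate,
and let $S=\{x+(k,0):1\leq k\leq L\}$. Then $S$ is disjoint from $B$, and
maximality gives
\[
q(B\setminus\{x\})\leq\Bigl(1+\frac1L\Bigr)q(B),\qquad
q(B\cup S)\leq\Bigl(1+\frac1L\Bigr)^{-L}q(B)\leq\frac{q(B)}2 .
\]
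By the second inequality, the sets $A$ that miss $B$ but meet $S$ have total
weight at least $q(B)/2$. All of them satisfy $\dr(x,A)\leq L$. The first
inequality and Proposition~\ref{OneSite} now yield
\[
\frac{q(B)}{L}\geq q(B\setminus\{x\})-q(B)
=\sum_{A\cap B=\emptyset}\rho(A\cup\{x\})
\geq\frac{\e^J}{\sqrt{2\pi c_VL}}\cdot\frac{q(B)}2 .
\]
Thus $L\leq8\pi c_V\e^{-2J}$, contrary to the choice of $L$.
\qed

\begin{rem}
Although Theorem~\ref{Mass} does not need it, the same argument recovers the
rate of \cite[Theorem~2.4]{BV} for the present model. Effective resistance in
$\Ztwo$ grows logarithmically, so \eqref{hess} and Proposition~\ref{OneSite}
remain true with $C\log(1+\dr(x,A))$ in place of $\dr(x,A)$. Take
$S=x+\{1,\dots,L\}^2$ and $\nu=\log(1+L^{-2})$. The contradiction is then
reached as soon as $L^4>8\pi Cc_V\e^{-2J}\log(1+2L)$, which allows $\nu$ of
order $\e^J|J|^{-1/2}$ as $J\to-\infty$.
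\end{rem}

\end{document}
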